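\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\P{\mathbb{P}}\def\G{\mathbb{G}}\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}
\def\Y{\mathcal{Y}}\def\M{\mathcal{M}}\def\dd{\mathsf{d}}
\def\CN{\mathrm{CH}_{\mathrm{Num}}}
\def\Hlim{H_{\mathrm{lim}}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\hgt}{ht}
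\DeclareMathOperator{\relint}{rel.int}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title[Tropical intersection homology and limit Hodge structures]
{Tropical intersection homology and limit mixed Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Itenberg-Katzarkov-Mikhalkin-Zharkov computed the Hodge numbers of a degenerating family from its tropicalization, assuming that the tropicalization is smooth. We remove this assumption by using Mikami's tropical intersection homology. Every semistable family has a projective embedding for which this homology is computed by Steenbrink's weight complex, formed with algebraic cycles modulo numerical equivalence. In dimension at most three, it is the space of Hodge classes of the weight graded limit, and it gives the Hodge numbers of every Hodge-Tate degeneration. In higher dimensions, the same holds in the outer bidegrees, and in all bidegrees if the strata of the special fiber satisfy the Hodge conjecture.
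\end{abstract}

\keywords{tropical geometry, intersection homology, limit mixed Hodge structures, Hodge numbers, numerical equivalence}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Tropical cohomology} $H_{\Trop}^{p,q}$ is a cohomology theory of polyhedral complexes designed to compute Hodge numbers. Let $(Y_t)_t$ be a smooth family of connected complex projective varieties of dimension $d\geq1$ over a punctured disk, which extends to a projective family over the disk. We write $Y$ for the corresponding variety over $\C((t))$, and $\Hlim^*$ for the limit mixed Hodge structure on $H^*(Y_t;\Q)$. Itenberg-Katzarkov-Mikhalkin-Zharkov (\cite{IKMZ}) proved
\begin{equation}\label{eq:IKMZ}
H_{\Trop}^{p,q}(\Trop(Y);\Q)\cong\Gr_{2p}^W\Hlim^{p+q}
\end{equation}
when $Y\subset\P^n$ has a smooth (i.e., locally matroidal) tropicalization. In that case $\Hlim^*$ is \emph{Hodge-Tate}, i.e., all its weight graded quotients are of type $(p,p)$, so both sides have dimension $h^{p,q}(Y_t)$. Building on work of Amini-Piquerez (\cite{AP}), Aksnes-Amini-Piquerez-Shaw (\cite{AAPS}) extended (\ref{eq:IKMZ}) to the case where the tropicalization is a tropical homology manifold and the initial degenerations are smooth and connected, with cohomology of maximal weight. Mikami (\cite{Mik26}) extended it to other ambient toric varieties.

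These theorems concern very special embeddings. For example, smoothness forces all components of a semistable model to be rational. Jell (\cite{Jell}) constructed smooth tropicalizations of Mumford curves, but in higher dimensions a Hodge-Tate family is not known to come with an embedding to which these theorems apply. For a singular tropicalization, the left-hand side of (\ref{eq:IKMZ}) may even fail Poincar\'{e} duality.

Mikami (\cite{Mik}) restored duality by introducing \emph{tropical intersection homology} $IH_{\Trop}^{p,q}$. For curves, it is a version of the theory of Gubler-Jell-Rabinoff (\cite{GJR}). He computed it for compactified fans, which correspond to the trivial valuation, and found Chow groups modulo numerical equivalence. In this paper we compute it for degenerations, and obtain a version of (\ref{eq:IKMZ}) with no hypothesis on the existence of a special embedding. We write $\Hdg$ for the space of rational Hodge classes.

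\begin{thm}[Corollary \ref{cor:hodge}]\label{thm:intro hodge}
Assume that $(Y_t)_t$ has a projective strictly semistable model, which is always the case after replacing $t$ by a root. Then there is a closed immersion $\varphi\colon Y\hookrightarrow\P^n_{\C((t))}$ whose tropicalization is regular at infinity and satisfies
\begin{equation}\label{eq:main}
IH_{\Trop}^{p,q}(\Trop(\varphi(Y));\Q)\cong\Hdg(\Gr_{2p}^W\Hlim^{p+q})
\end{equation}
in each of the following cases:
\begin{enumerate}
\item $d\leq3$;
\item $\min\{p,q\}\leq1$ or $\max\{p,q\}\geq d-1$;
\item the strata of the special fiber satisfy the Hodge conjecture.
\end{enumerate}
In these cases, if $\Hlim^*$ is Hodge-Tate, then
\[
h^{p,q}(Y_t)=\dim IH_{\Trop}^{p,q}(\Trop(\varphi(Y));\Q).
\]
\end{thm}

In particular, the Hodge numbers of any Calabi-Yau threefold with a large complex structure limit (see \cite{Del}) are given by a tropicalization. Theorem \ref{thm:intro hodge} comes from the following statement, which involves no conjecture and holds in all dimensions and characteristics. For a model $\Y$ with simple normal crossings, let $H_{\Num}^{p,q}(\Y)$ be the cohomology of the $E_1$-complex of Steenbrink's weight spectral sequence (\cite{Ste}), with the cohomology of each stratum replaced by its Chow ring modulo numerical equivalence (Definition \ref{def:model}).

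\begin{thm}[Theorem \ref{thm:numerical}]\label{thm:intro numerical}
Let $Y$ be a smooth projective geometrically connected variety of positive dimension over a complete discretely valued field with algebraically closed residue field. Let $\Y$ be a projective model with simple normal crossings. Then there is a closed immersion $\varphi\colon Y\hookrightarrow\P^n$ whose tropicalization is regular at infinity and satisfies
\[
IH_{\Trop}^{p,q}(\Trop(\varphi(Y));\Q)\cong H_{\Num}^{p,q}(\Y)\qquad(p,q\geq0).
\]
\end{thm}

This also gives an $\ell$-adic version of (\ref{eq:IKMZ}) for totally degenerate reduction (Corollary \ref{cor:etale}). For an embedding given in advance, we can drop the hypothesis of \cite{AAPS} that the tropicalization is a homology manifold, and weaken the hypothesis on weights.

\begin{thm}[Subsection \ref{subsec:given}]\label{thm:intro given}
Let $(Y_t)_t$ be a family in $\P^n$ meeting the dense torus, with $\Trop(Y)$ regular at infinity. Assume that every non-empty initial degeneration $U$ of $Y\cap\G_m^n$ is smooth and connected, and that $W_kH^k(U;\Q)=0$ for $k\geq1$. Then $\Hlim^*$ is Hodge-Tate, and
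\[
IH_{\Trop}^{p,q}(\Trop(Y);\Q)\cong\Gr_{2p}^W\Hlim^{p+q}\qquad(p,q\geq0).
\]
\end{thm}

\begin{rem}
For $2\leq p,q\leq d-2$, we do not prove (\ref{eq:main}) unconditionally. By Theorem \ref{thm:intro numerical}, its validity for our embedding of a constant family is equivalent to the Hodge conjecture for the fiber. Condition (3) holds, for example, when the cohomology of the strata is algebraic, or when $d=4$ and the components are uniruled (\cite{CM}). In positive residue characteristic, the existence of $\Y$ is an assumption.
\end{rem}

\subsection*{Idea of proof}

Let $\sum_im_iD_i$ be the special fiber of $\Y$. We embed $Y$ by general sections of very ample line bundles $\mathcal{H}$ and $\mathcal{H}(-D_i)$. The tropicalization is then the dual complex of $\Y$ with cones attached, and its weights record intersection numbers of divisors on the strata. (See \cite{GRW}, \cite{KY} for related faithful tropicalizations of skeleta.) It is usually very singular.

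The first step is purely tropical. To each cell we attach the ring generated by boundary divisors, modulo the kernel of its intersection pairing. We prove that Steenbrink's complex of these rings computes $IH_{\Trop}$ (Theorem \ref{thm:comparison}). For tropical homology manifolds, such a formula is due to \cite{IKMZ} and \cite{AP}, and it rests on the exactness of certain local Gysin complexes. Mikami (\cite{Mik26}) gave a spectral sequence for $H_{\Trop}$ without this exactness. In the singular case the Gysin complexes need not be exact, and we show that they compute the stalks of the tropical intersection complex. Generation by divisors gives a vanishing of stalks, and non-degeneracy of the pairing gives a vanishing of costalks. Together with connectedness of links, these are exactly the ranges imposed by Mikami's allowability.

The second step makes all algebraic cycles on the strata into polynomials in divisors, by blowing up inside the special fiber. This adapts Mikami's good blow-ups (\cite[Proposition 7.13]{Mik}), which are based on Kleiman's splitting of vector bundles (\cite{Kle}). The generic fiber is not changed. We have no control over the cohomology of the centers, and do not know the Hodge conjecture for them. The third step shows that their contributions to $H_{\Num}^{p,q}$ cancel. Chow-theoretic versions of Steenbrink's complex, and the question of their dependence on the model, go back to Bloch-Gillet-Soul\'{e} (\cite{BGS}) and Consani (\cite{Con}).

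\subsection*{Contents of the paper}

Section \ref{sec:tropical} introduces simplicial tropical varieties and their numerical rings. Section \ref{sec:weight} studies weight complexes and their local versions. Section \ref{sec:comparison} compares them with tropical intersection chains. Section \ref{sec:models} treats blow-ups of models. In Section \ref{sec:limit}, we construct the embedding and prove the three theorems above.

\section{Tropical varieties}\label{sec:tropical}

Coefficients are rational unless otherwise stated. Let $M$ and $N$ be dual lattices, and $\Sigma$ a unimodular fan in $N_\R$. We denote the primitive generators of its rays by $e_j$ ($j\in J$), and regard a cone $\sigma\in\Sigma$ as a subset of $J$. For the tropical toric variety $\Trop(T_\Sigma)=\bigsqcup_\sigma N_{\sigma,\R}$ and tropical varieties $X=(\Lambda,w)$ in it, we follow \cite[Section 2]{Mik}. We write $\Tan P$ for the rational tangent space of a polyhedron $P$.

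We put $\tilde{N}:=N_\Q\oplus\Q$. Let $\tilde{M}$ be its dual and $\hgt\in\tilde{M}$ the last coordinate, so that $\tilde{M}/\Q\hgt=M_\Q$. We put $v_j:=(e_j,0)$ for $j\in J$.

\begin{defn}\label{def:simplicial}
Let $X=(\Lambda,w)$ be a tropical variety of dimension $d\geq1$. A \emph{simplicial structure} on $X$ consists of a finite set $I$, vectors $v_i\in\tilde{N}$ ($i\in I$) with $m_i:=\hgt(v_i)>0$, and a simplicial complex $\Delta$ on $I\sqcup J$, subject to the following conditions. Faces of $\Delta$ meeting $I$ are called \emph{cells}.
\begin{enumerate}
\item Every maximal face is a cell with $d+1$ elements. For $\delta\in\Delta$, the vectors $v_a$ ($a\in\delta$) are linearly independent, and $\delta\cap J\in\Sigma$.
\item The polyhedra $P_\delta:=\{x\in N_\R\mid(x,1)\in\sum_{a\in\delta}\R_{\geq0}v_a\}$ of the cells have disjoint relative interiors, and $\Lambda$ consists of the faces of their closures.
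\end{enumerate}
The codimension of a cell is $e(\delta):=d+1-|\delta|$. We call the structure \emph{normal} if the link of every cell with $e(\delta)\geq2$ is connected.
\end{defn}

We fix a simplicial structure. The closure of $P_\delta$ is the product of a simplex and a cube $[0,\infty]^{\delta\cap J}$. Hence $X$ is a compact regular CW complex, regular at infinity. Its open strata are the images $S(\sigma,\delta)$ of $\relint P_\delta$ in $N_{\sigma,\R}$, where $\delta$ is a cell and $\sigma\subset\delta\cap J$. The stratum $S(\sigma,\delta)$ lies in the closure of $S(\sigma',\delta')$ if and only if $\sigma\supset\sigma'$ and $\delta\subset\delta'$.

For a maximal cell $\delta$, we define $\omega_\delta\in\Q_{>0}$ by
\begin{equation}\label{eq:omega}
\omega_\delta\cdot\Big(\hgt\,\lrcorner\bigwedge_{a\in\delta}v_a\Big)=\pm w_{P_\delta}\cdot1_{P_\delta},
\end{equation}
where $1_{P_\delta}$ generates $\bigwedge^d(N\cap\Tan P_\delta)$. Let $\tau$ be a cell of codimension $1$, and $\bar{v}_a$ the image of $v_a$ in $\tilde{N}/\langle v_b\rangle_{b\in\tau}\cong N_\Q/\Tan P_\tau$. By (\ref{eq:omega}), the vectors $\omega_{\tau\cup a}\bar{v}_a$ are the weighted primitive normal vectors of $P_{\tau\cup a}$ along $P_\tau$, multiplied by a common positive number. Thus the balancing condition is $\sum_a\omega_{\tau\cup a}\bar{v}_a=0$.

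We put $\Q[x]:=\Q[x_a\mid a\in I\sqcup J]$ and $x_\eta:=\prod_{a\in\eta}x_a$. For each cell $\delta$, there is a unique linear form $\deg_\delta$ on $\Q[x]$, concentrated in degree $e(\delta)$, such that
\begin{itemize}
\item $\deg_\delta(x_\eta)=\omega_{\delta\sqcup\eta}$ when $\delta\sqcup\eta$ is a maximal cell, and
\item $\deg_\delta$ vanishes on the ideal generated by $x_\eta$ ($\delta\cup\eta\notin\Delta$) and $\sum_a\chi(v_a)x_a$ ($\chi\in\tilde{M}$).
\end{itemize}
This is the duality between Minkowski weights and the Chow ring, applied to the star fan of $\delta$ (\cite{FS}, \cite[Section 5]{AHK}).

\begin{defn}
The \emph{numerical ring} of a cell $\delta$ is
\[
A_\delta:=\Q[x]/\{f\mid\deg_\delta(fg)=0\text{ for all }g\}.
\]
For $\delta\notin\Delta$, we put $\deg_\delta:=0$ and $A_\delta:=0$.
\end{defn}

By the linear relations, $A_\delta$ is generated by $x_a$ ($a\notin\delta$). For $a\notin\delta$, uniqueness gives $\deg_{\delta\cup a}(f)=\deg_\delta(x_af)$. Hence the identity of $\Q[x]$ induces a \emph{restriction map} $\rho_a\colon A_\delta\to A_{\delta\cup a}$, and multiplication by $x_a$ induces a \emph{Gysin map} $\gamma_a\colon A_{\delta\cup a}\to A_\delta$.

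Complexes in this paper are bounded and bigraded, with differentials of bidegree $(0,1)$. A \emph{diagram} $F$ is a covariant functor from a finite poset to complexes, and $\holim F$ is the total complex of $\bigoplus_{s_0<\dots<s_k}F_{s_k}[-k]$. On the face poset of a compact regular CW complex, $\holim F$ is naturally quasi-isomorphic to the cellular cochain complex $\bigoplus_SF_S[-\dim S]$. For a diagram on $\Lambda$, we denote the latter by $R\Gamma(F)$.

\section{Weight complexes}\label{sec:weight}

\subsection{Definition}

Let $\M=\bigoplus_{s\geq0}\M_s$ be a complex with an additional finite grading, whose differential $\dd$ lowers $s$ by one. Let $\theta$ be an operator of bidegree $(1,0)$ raising $s$ by one, with $\theta^2=0$ and $\dd\theta+\theta\dd=0$. Following Steenbrink (\cite{Ste}), we put
\[
\St(\M):=\bigoplus_{s>k\geq0}\M_su^k,
\]
with differential $\dd+u\theta$. Terms with $s\leq k$ are read as $0$, and $fu^k$ has bidegree $\deg f+(-k-1,k)$. This definition uses neither $\M_0$ nor the relation $\dd\theta+\theta\dd=0$ on $\M_1$.

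\begin{lem}\label{lem:theta}
If $(\M,\theta)$ is exact, then $\theta$ induces, up to sign, a quasi-isomorphism $\M/\theta\M\to\St(\M)$.
\end{lem}

\begin{proof}
Filter $\St(\M)$ by $s-k$. The graded quotients are the complexes $\M_{r+1}\to\M_{r+2}\to\cdots$ ($r\geq0$) with differential $\theta$, and they resolve $\M_r/\theta\M_{r-1}$.
\end{proof}

Let $\xi_a$ be anticommuting variables of bidegree $(1,0)$. We write $\xi_\eta$ for their ordered products, and $\partial_a$ for the odd derivation $\partial/\partial\xi_a$. Suppose that graded spaces $B_\eta$ ($\emptyset\neq\eta\subset I$) are given, with restriction maps $\rho_i$ and Gysin maps $\gamma_i$. We place $B_\eta^r$ in bidegree $(r,r)$, and define operators on $\bigoplus_\eta B_\eta\xi_\eta$ by
\begin{equation}\label{eq:operators}
\dd(f\xi_\eta):=\sum_{i\in\eta}\gamma_i(f)\,\partial_i\xi_\eta,\qquad
\theta(f\xi_\eta):=\sum_{i\notin\eta}m_i\rho_i(f)\,\xi_i\xi_\eta.
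\end{equation}
With $s=|\eta|$, we get the \emph{weight complex} $\St(B)$. We use it for $B=A$, and for Chow rings and cohomology of strata of a special fiber. In each case, $\dd\theta+\theta\dd$ is multiplication by $\sum_im_ix_i=0$. The summand $B_\eta^r\xi_\eta u^k$ has bidegree
\begin{equation}\label{eq:bidegree}
(p,q)=(r+|\eta|-k-1,\ r+k).
\end{equation}

\subsection{Local complexes}

Consider the algebra $\Q[x]\otimes\bigwedge(\xi_a\mid a\in I\sqcup J)$ with $\dd\xi_a=x_a$. For a cell $\delta$ and a subset $\mu\subset\delta$, it has a subquotient differential graded algebra
\[
\M_{\mu,\delta}:=\bigoplus_{\eta\cap\mu=\emptyset}A_{\delta\cup\eta}\,\xi_\eta.
\]
There are natural maps $\M_{\mu,\delta}\to\M_{\mu',\delta'}$ for $\mu\supset\mu'$ and $\delta\subset\delta'$. We put $G_\delta:=\M_{\delta,\delta}$. It is a numerical analog of Morgan's model (\cite{Mor}) of the complement of a normal crossing divisor.

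Let $\mu^\perp\subset\tilde{M}$ be the annihilator of $v_a$ ($a\in\mu$). For $\chi\in\mu^\perp$, the element $\theta_\chi:=\sum_a\chi(v_a)\xi_a$ of $\M_{\mu,\delta}$ is closed. Hence $\M_{\mu,\delta}$ is a differential graded module over $E_\mu:=\bigwedge\mu^\perp$.

\begin{lem}\label{lem:induced}
Multiplication gives an isomorphism $E_\mu\otimes_{E_\delta}G_\delta\cong\M_{\mu,\delta}$.
\end{lem}

\begin{proof}
The right-hand side is the exterior algebra over $G_\delta$ on $\xi_a$ ($a\in\delta\setminus\mu$). For such $a$, choose $\chi_a\in(\delta\setminus a)^\perp$ with $\chi_a(v_a)=1$. These elements form a basis of a complement of $\delta^\perp$ in $\mu^\perp$, and $\theta_{\chi_a}-\xi_a\in G_\delta$.
\end{proof}

For a cell with $e(\delta)\geq2$, we put
\[
c_\delta(p):=\max\{0,\min\{p-1,\,e(\delta)-2\}\}.
\]
This is a non-decreasing function of $p$.

\begin{lem}\label{lem:local}
Assume that $e(\delta)\geq2$ and that the link of $\delta$ is connected.
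\begin{enumerate}
\item We have $H^{p,q}(G_\delta)=0$ for $q>c_\delta(p)$.
\item The map $G_\delta\to\holim_{\delta'\supsetneq\delta}\M_{\delta,\delta'}$ is an isomorphism on $H^{p,q}$ for $q\leq c_\delta(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
We put $e:=e(\delta)$.

(1) The complex $G_\delta$ lives in bidegrees $0\leq q\leq p\leq e$. Since $A_\delta$ is generated by $x_a$ ($a\notin\delta$), we have $H^{p,p}(G_\delta)=0$ for $p\geq1$. The only remaining bidegree is $(e,e-1)$. The forms $\deg_{\delta\cup\eta}$ identify $G_\delta^{e,*}$ with the augmented simplicial chain complex of the link. Thus $H^{e,e-1}(G_\delta)$ is the reduced $0$-th homology of the link, which is $0$.

(2) The homotopy fiber of the map is quasi-isomorphic to
\[
F:=\bigoplus_{\delta'\supset\delta}\M_{\delta,\delta'}[-|\delta'\setminus\delta|].
\]
It suffices to show $H^{p,q}(F)=0$ for $q\leq c_\delta(p)+1$. Filter $F$ by the number of $\xi$'s. The graded quotient is the sum over $\eta$ of the complexes $\bigoplus_{\delta'}A_{\delta'\cup\eta}\xi_\eta$. If $\eta$ contains an element $a$, matching $\delta'\not\ni a$ with $\delta'\cup a$ shows that this complex is the cone of an isomorphism. Hence $F$ is quasi-isomorphic to
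\[
A_\delta\to\bigoplus_{a\notin\delta}A_{\delta\cup a}\to\bigoplus_{\substack{a<b\\a,b\notin\delta}}A_{\delta\cup\{a,b\}}\to\cdots,
\]
which lives in bidegrees $0\leq p\leq e$, $q\geq p$. An element of $A_\delta^p$ in the kernel of the first map is orthogonal to all multiples of $x_a$ ($a\notin\delta$), so it is $0$ when $p<e$. The only remaining bidegree is $(0,1)$, and $H^{0,1}(F)$ is the reduced $0$-th cohomology of the link.
\end{proof}

\subsection{Global computation}

The algebras $\M_{\sigma,\delta}$ ($\sigma\subset\delta\cap J$) form a diagram $\M$ on $\Lambda$. We put $\theta:=\theta_{\hgt}=\sum_{i\in I}m_i\xi_i$.

\begin{prop}\label{prop:global}
The complexes $R\Gamma(\M/\theta\M)$ and $\St(A)$ are quasi-isomorphic.
\end{prop}

\begin{proof}
For $i\in\delta\cap I$, the operator $m_i^{-1}\partial_i$ is well-defined on $\M_{\sigma,\delta}$ and is a contracting homotopy for $\theta$. By Lemma \ref{lem:theta}, we may replace $\M/\theta\M$ by the diagram $\St(\M)$. The restriction maps $A_\eta\to A_{\delta\cup\eta}$ give a morphism $\St(A)\to R\Gamma(\St(\M))$.

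Filter both sides by $2k-|\eta|$. The graded quotients of $\St(\M)$ are sums of the diagrams $F_\eta$ ($\emptyset\neq\eta\subset I\sqcup J$), whose value at $(\sigma,\delta)$ is $A_{\delta\cup\eta}$ if $\sigma\cap\eta=\emptyset$, and $0$ otherwise. We have to show that $R\Gamma(F_\eta)$ is acyclic if $\eta\not\subset I$, and that $A_\eta\to R\Gamma(F_\eta)$ is a quasi-isomorphism if $\eta\subset I$.

Suppose $j\in\eta\cap J$. Only pairs with $j\notin\sigma$ contribute. Matching $(\sigma,\delta)$, where $j\notin\delta$, with $(\sigma,\delta\cup j)$ shows that $R\Gamma(F_\eta)$ is the cone of an isomorphism.

Suppose $\eta\subset I$, and choose $i\in\eta$. The pairs with $\delta\cap I\neq\{i\}$ span a subcomplex, which is acyclic by the same matching with $i$ in place of $j$. The quotient consists of the pairs $(\sigma,\tau\cup i)$ with $\sigma\subset\tau\subset J$. Filter it by $|\tau|$. For fixed $\tau\neq\emptyset$, the sum over $\sigma\subset\tau$ of copies of $A_{\eta\cup\tau}$ is acyclic. Hence evaluation at the vertex $(\emptyset,\{i\})$ is a quasi-isomorphism $R\Gamma(F_\eta)\to A_\eta$. It is a left inverse of the given map.
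\end{proof}

\section{Comparison to tropical intersection homology}\label{sec:comparison}

This section is devoted to the following theorem. When $I$ has one element, it gives back the groups computed in \cite[Theorem 7.1]{Mik}.

\begin{thm}\label{thm:comparison}
For a tropical variety $X$ with a normal simplicial structure, we have
\[
IH_{\Trop}^{p,q}(X;\Q)\cong H^{p,q}(\St(A)).
\]
\end{thm}

\subsection{Allowable chains}\label{subsec:chains}

We recall the geometric definition in \cite[Subsection 3.1]{Mik}. A chain is a locally finite sum of terms $\alpha[\Pi]$, where $\Pi$ is a polyhedron. On a maximal polyhedron $P\in\Lambda$, the coefficient $\alpha$ lies in $\bigwedge\Tan P$. On a smaller one, it lies in a certain quotient of the direct sum of these spaces over the adjacent maximal $P$.

Allowability is imposed at each $S=S(\sigma,\delta)$ with $\sigma\neq\emptyset$ or $e(\delta)\geq2$. Suppose that $\Pi\cap S$ has codimension $r$ in $\Pi$. Unless $\sigma=\emptyset$ and $r=e(\delta)$, the coefficient $\alpha$ is required to be a sum of multivectors, each having at least $k$ factors in $\Tan\sigma$ and at least $l$ factors in $\Tan P_\delta$ for some $k,l$ with
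\begin{equation}\label{eq:allowable}
r+k\geq\max\{2,\ \deg\alpha+|\sigma|-l+1\}.
\end{equation}
Let $\mathscr{C}^{p,q}$ be the sheaf of allowable chains with allowable boundary, of dimension $d-q$ and with coefficients of degree $d-p$. We take $(-1)^p$ times the boundary map as the differential. These sheaves are soft (\cite[Remark 3.12]{Mik}), and $IH_{\Trop}^{p,q}(X;\Q)=H^{p,q}\Gamma(X,\mathscr{C})$.

As for ordinary intersection chains, taking the product with a line is a quasi-isomorphism (\cite[Chapter II, Section 2]{Bor}; the proof moves polyhedra along the line and leaves coefficients unchanged). The cohomology sheaves of $\mathscr{C}$ are constant on strata, and their stalks are computed on open stars. We write $U_{\sigma,\delta}$ for the open star of $S(\sigma,\delta)$, and put
\[
U_\delta:=U_{\emptyset,\delta}=U_{\sigma,\delta}\cap N_\R,\qquad C_{\sigma,\delta}:=\Gamma(U_{\sigma,\delta},\mathscr{C}).
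\]
By softness, the sections of $\mathscr{C}$ over an open union of strata are quasi-isomorphic to the homotopy limit of the diagram $C$ over these strata. We need three local results of Mikami.

\begin{itemize}
\item[(M1)] (\cite[Definition 5.1, Lemma 5.6]{Mik}) Let $e(\delta)\leq1$. Then $C_{\emptyset,\delta}$ has cohomology only for $q=0$. Contraction with the fundamental class identifies $H^{p,0}$ with the space of families $(f_P)$ of $p$-forms on $\Tan P$, for maximal $P\supset P_\delta$. When $e(\delta)=1$, the forms are required to agree on $\Tan P_\delta$, and $\sum_Pw_P\,(n_P\,\lrcorner\,f_P)$ is required to vanish on $\Tan P_\delta$. Here $n_P$ are lifts of the primitive normal vectors with $\sum_Pw_Pn_P=0$.
\item[(M2)] (\cite[Proposition 3.30]{Mik}, for $\mathrm{Fil}_S^{\dim S}$) Let $e(\delta)\geq2$. Let $\mathscr{C}_\delta\subset\mathscr{C}|_{U_\delta}$ consist of the chains whose coefficients are divisible by $\det\Tan P_\delta$. Along $\relint P_\delta$, the stalk of $\mathscr{H}^{p,q}(\mathscr{C}_\delta)$ is $0$ for $q>c_\delta(p)$. For $q\leq c_\delta(p)$, it maps isomorphically to the stalk of $\mathscr{H}^{p,q}(R\iota_*\iota^*\mathscr{C}_\delta)$, where $\iota\colon U_\delta\setminus\relint P_\delta\hookrightarrow U_\delta$.
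\item[(M3)] (\cite[Proposition 3.24]{Mik} and its proof) Take the inverse image of a chain under the projection $U_{\sigma,\delta}\to U_{\sigma,\delta}\cap N_{\sigma,\R}$, and multiply its coefficients by $\bigwedge_{j\in\sigma}e_j$. This gives a quasi-isomorphism from the intersection chains of the tropical variety $X\cap N_{\sigma,\R}$ on $U_{\sigma,\delta}\cap N_{\sigma,\R}$ to $C_{\sigma,\delta}$.
\end{itemize}
To check the indices in (M2), note that $\deg\alpha-l=e(\delta)-p$ on $\mathscr{C}_\delta^{p,*}$. Allowability at $\relint P_\delta$ therefore reads $r\geq e(\delta)-c_\delta(p)$, and (M2) is the cone formula of \cite[Subsections 2.4 and 2.5]{GM} for the perversity value $c_\delta(p)$.

\subsection{Systems and truncation}

The truncation degree in (M2) concerns only the part of $\mathscr{C}$ transversal to a cell. Mikami keeps track of this by locally graded sheaves. We use modules over exterior algebras instead. For a cell $\delta$, we identify $\delta^\perp$ with the annihilator of $\Tan P_\delta$ in $M_\Q$.

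\begin{defn}
Let $\mathcal{U}$ be a set of cells closed under passing to larger cells. A \emph{system} $K$ on $\mathcal{U}$ consists of differential graded $E_\delta$-modules $K_\delta$ ($\delta\in\mathcal{U}$) and $E_\delta$-linear morphisms
\[
K_\delta\to E_\delta\otimes_{E_{\delta'}}K_{\delta'}\qquad(\delta\subset\delta')
\]
compatible with composition. Two systems are \emph{equivalent} if they are joined by a chain of morphisms which are quasi-isomorphisms at every cell. For $e(\delta)\geq2$, we say that $K$ is \emph{truncated at $\delta$} if $H^{p,q}(K_\delta)=0$ for $q>c_\delta(p)$, and
\[
K_\delta\to\holim_{\delta'\supsetneq\delta}E_\delta\otimes_{E_{\delta'}}K_{\delta'}
\]
is an isomorphism on $H^{p,q}$ for $q\leq c_\delta(p)$.
\end{defn}

Let $M_\sigma\subset M_\Q$ be the annihilator of $\sigma\in\Sigma$. A system $K$ on all cells gives a diagram $\tilde{K}$ on $\Lambda$ by
\[
\tilde{K}_{\sigma,\delta}:=\bigwedge M_\sigma\otimes_{E_\delta}K_\delta.
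\]
All these tensor products are exact, since an exterior algebra is free over the exterior algebra of a subspace. By Lemma \ref{lem:induced}, $G=(G_\delta)_\delta$ is a system with $\tilde{G}=\M/\theta\M$. By Lemma \ref{lem:local} and normality, it is truncated at every cell of codimension $\geq2$.

\begin{lem}\label{lem:unique}
Let $K$ and $K'$ be systems on all cells, truncated at every cell of codimension $\geq2$. If they are equivalent on the cells of codimension $\leq1$, then they are equivalent.
\end{lem}

\begin{proof}
We imitate Deligne's construction (\cite[Section 3]{GM}), adding cells one at a time in order of increasing codimension. Let $\mathcal{U}=\mathcal{U}'\sqcup\{\delta\}$ be one step. For a system $L$ on $\mathcal{U}'$, define a system $RL$ on $\mathcal{U}$ by
\[
(RL)_\tau:=\holim_{\tau\subset\delta'\in\mathcal{U}'}E_\tau\otimes_{E_{\delta'}}L_{\delta'},
\]
with projections as structure maps.

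For a system $L$ on $\mathcal{U}$, let $TL\subset L$ be obtained by replacing each complex $L_\delta^{p,*}$ with its canonical truncation in degrees $\leq c_\delta(p)$. Since $c_\delta$ is non-decreasing, the result is an $E_\delta$-submodule. Since $\delta$ is minimal in $\mathcal{U}$, it is a subsystem.

Both $R$ and $T$ preserve quasi-isomorphisms. If $L$ is truncated at $\delta$, then both maps
\[
L\leftarrow TL\to TR(L|_{\mathcal{U}'})
\]
are quasi-isomorphisms. Hence an equivalence of $K$ and $K'$ on $\mathcal{U}'$ gives one on $\mathcal{U}$.
\end{proof}

\subsection{The system of chains}

The algebra $\bigwedge M_\Q$ acts on $C_{\emptyset,\delta}$ by contraction of coefficients, and $\Tan P_\delta$ acts by exterior multiplication. Indeed, both operations respect the relations defining the coefficients, and neither increases $\deg\alpha-l$ in (\ref{eq:allowable}) at a stratum of $U_\delta$. We put $K_\delta\subset C_{\emptyset,\delta}$ for the subcomplex killed by $\Tan P_\delta$.

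The two actions satisfy the Clifford relations. Choosing a complement of $\delta^\perp$ in $M_\Q$, we obtain $C_{\emptyset,\delta}=\bigwedge M_\Q\otimes_{E_\delta}K_\delta$. More generally, for a subspace $V\subset\Tan P_\delta$, we have
\begin{equation}\label{eq:clifford}
\{\beta\in C_{\emptyset,\delta}\mid V\wedge\beta=0\}=\bigwedge V^\perp\otimes_{E_\delta}K_\delta.
\end{equation}
By (\ref{eq:clifford}), restriction of chains makes $K$ into a system. The same argument on open subsets of $U_\delta$ shows that $\mathscr{C}_\delta$ is a direct summand of $\mathscr{C}|_{U_\delta}$, with
\[
\Gamma(U_{\delta'},\mathscr{C}_\delta)=E_\delta\otimes_{E_{\delta'}}K_{\delta'}\qquad(\delta'\supset\delta).
\]
Hence (M2) says that $K$ is truncated at every cell of codimension $\geq2$.

\begin{lem}\label{lem:smooth part}
The systems $K$ and $G$ are equivalent.
\end{lem}

\begin{proof}
By Lemma \ref{lem:unique}, we only consider cells of codimension $\leq1$. There, both systems vanish for $q<0$ and have cohomology only for $q=0$, so we may replace them by their subsystems $H^{*,0}$.

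At a maximal cell, both are $\Q$, and we identify $1\in G_\delta$ with the fundamental class. At a cell $\tau$ of codimension $1$, both embed $E_\tau$-linearly, by the structure maps, into
\[
\bigoplus_aE_\tau\otimes_{E_{\tau\cup a}}\Q=\bigoplus_a(\Q\oplus\Q\xi_a).
\]
Here $a$ runs through the link of $\tau$, and $\xi_a$ corresponds to the linear form on $\Tan P_{\tau\cup a}/\Tan P_\tau$ with value $1$ on $\bar{v}_a$. For $G$, the image is
\[
\Q\cdot(1,\dots,1)\oplus\Big\{\sum_a\lambda_a\xi_a\Bigm|\sum_a\omega_{\tau\cup a}\lambda_a=0\Big\},
\]
since $\deg_\tau(x_a)=\omega_{\tau\cup a}$. By (M1) and the description of $\omega_{\tau\cup a}\bar{v}_a$ after (\ref{eq:omega}), the image for $K$ is the same.
\end{proof}

\begin{lem}\label{lem:infinity}
The diagrams $C$ and $\tilde{K}$ on $\Lambda$ are quasi-isomorphic.
\end{lem}

\begin{proof}
By (\ref{eq:clifford}), $\tilde{K}_{\sigma,\delta}\subset C_{\emptyset,\delta}$ consists of the chains with coefficients divisible by $\bigwedge_{j\in\sigma}e_j$. Let $C'_{\sigma,\delta}\subset C_{\sigma,\delta}$ be its inverse image. We get morphisms of diagrams $C\leftarrow C'\to\tilde{K}$.

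Choose a complement of $\Tan\sigma$ in $N_\Q$, and grade coefficients by the number of factors in $\Tan\sigma$. For every stratum $S(\sigma',\delta')$ of $U_{\sigma,\delta}$, we have $\Tan\sigma'\subset\Tan\sigma\subset\Tan P_{\delta'}$. Thus the grading is compatible with (\ref{eq:allowable}) and with the boundary map, and its top part $C'_{\sigma,\delta}$ is a direct summand of $C_{\sigma,\delta}$.

The quasi-isomorphism in (M3) factors through this summand. Hence it is a quasi-isomorphism onto $C'_{\sigma,\delta}$, and $C'_{\sigma,\delta}\to C_{\sigma,\delta}$ is also one. Its composite with $C'_{\sigma,\delta}\to\tilde{K}_{\sigma,\delta}$ is the product with $\R_{>0}^\sigma$, which is a quasi-isomorphism. Therefore so is $C'\to\tilde{K}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
By Lemma \ref{lem:infinity}, Lemma \ref{lem:smooth part}, and Proposition \ref{prop:global}, we have quasi-isomorphisms
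\[
\Gamma(X,\mathscr{C})\simeq R\Gamma(C)\simeq R\Gamma(\tilde{K})\simeq R\Gamma(\M/\theta\M)\simeq\St(A).\qedhere
\]
\end{proof}

\section{Blow-ups of models}\label{sec:models}

Let $\mathcal{O}$ be a complete discrete valuation ring with algebraically closed residue field $\Bbbk$ and uniformizer $\varpi$. Let $Y$ be a smooth projective geometrically connected variety of dimension $d\geq1$ over its fraction field. For a smooth projective $\Bbbk$-scheme $V$, we write $\CN(V)$ for its rational Chow ring modulo numerical equivalence. It is finite dimensional, and it satisfies the projective bundle and blow-up formulas.

\begin{defn}\label{def:model}
A \emph{model} is a regular projective flat $\mathcal{O}$-scheme $\Y$ with generic fiber $Y$, whose special fiber $\sum_{i\in I}m_iD_i$ has simple normal crossing support. We put $D_\eta:=\bigcap_{i\in\eta}D_i$ and $x_i:=c_1(\mathcal{O}_\Y(D_i))$. We write $\St(\Y)$ for the weight complex of $B_\eta=\CN(D_\eta)$, and put
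\[
H_{\Num}^{p,q}(\Y):=H^{p,q}(\St(\Y)).
\]
\end{defn}

For an irreducible closed subvariety $V$ of the special fiber, we put $\zeta(V):=\{i\mid V\subset D_i\}$. We call $V$ \emph{admissible} if $V\cap D_\eta$ is empty or smooth of pure codimension $|\eta|$ in $V$ for every $\eta\subset I\setminus\zeta(V)$. The \emph{strata} of $V$ are the connected components of the $V\cap D_\eta$, and the strata of $\Y$ are those of the $D_i$. The blow-up of a model along an admissible center of codimension $\geq2$ is again a model. Its special fiber may be non-reduced, which is why we allow multiplicities.

\subsection{Invariance}

\begin{prop}\label{prop:invariance}
For the blow-up $\pi\colon\Y'\to\Y$ along an admissible center $Z$ of codimension $n\geq2$, there is a quasi-isomorphism $\pi^*\colon\St(\Y)\to\St(\Y')$.
\end{prop}

\begin{proof}
For an admissible subvariety $V$ of a model, we put
\[
\M(V):=\bigoplus_{\eta\subset I}\CN(V\cap D_\eta)\,\xi_\eta
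\]
with the operators (\ref{eq:operators}). Here $\gamma_i$ is the push-forward for $i\notin\zeta(V)$, and multiplication by $x_i$ for $i\in\zeta(V)$. We also allow $V$ to be the whole model, omitting $\eta=\emptyset$.

Let $E$ be the exceptional divisor, and $g\colon V'\to V$ one of the maps $E\to\Y'$, $E\to Z$, $Z\to\Y$, $\Y'\to\Y$. It lies over a map of models, either $\pi$ or an identity, under which $D_i$ pulls back to $\sum_an_{ia}D'_a$. We define
\[
g^*(f\xi_\eta):=\sum_{|\eta'|=|\eta|}\det(n_{ia})_{i\in\eta,\,a\in\eta'}\,(g^*f)\,\xi_{\eta'}.
\]
This makes sense because $V'\cap D'_{\eta'}$ maps to $V\cap D_\eta$ when the determinant is non-zero. These maps are compatible with composition, and they commute with $\theta$ since $m'_a=\sum_im_in_{ia}$. On any $V'\cap D'_\mu$ mapping to $V\cap D_{\eta\setminus i}$, we have
\[
g^*\gamma_i(f)=\sum_an_{ia}\gamma_a(g^*f)
\]
by \cite[Proposition 2.3 and Theorem 6.2]{Ful}, where $\gamma_a$ is multiplication by $x_a$ whenever $D'_a\supset V'\cap D'_\mu$. By Laplace expansion, $g^*$ commutes with $\dd$.

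We thus have a sequence of complexes
\[
0\to\St(\Y)\to\St(\Y')\oplus\St(\M(Z))\to\St(\M(E))\to0.
\]
It is exact. Indeed, the terms containing $\xi_E$ are the same in $\St(\Y')$ and in $\St(\M(E))$. Modulo these terms, the sequence is a sum of the blow-up sequences
\[
0\to\CN(D_\eta)\to\CN(D'_\eta)\oplus\CN(Z\cap D_\eta)\to\CN(E\cap D'_\eta)\to0
\]
for $\emptyset\neq\eta\subset I$. It remains to show that $\St(\M(Z))\to\St(\M(E))$ is a quasi-isomorphism.

We put $\zeta:=\zeta(Z)$ and fix $i_0\in\zeta$. The derivations $\partial_{i_0}$ and $\partial_E$ show that $\theta$ is exact on $\M(Z)$ and $\M(E)$, respectively. By Lemma \ref{lem:theta}, it suffices to compare the quotients by $\theta$. By the exact sequences
\[
0\to(\M/\theta\M)^{p-1,*}\xrightarrow{\ \theta\ }\M^{p,*}\to(\M/\theta\M)^{p,*}\to0
\]
and induction on $p$, it suffices to show that $\M(Z)\to\M(E)$ is a quasi-isomorphism.

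Filter by the number of factors $\xi_i$ with $i\in I\setminus\zeta$. The graded quotients are sums indexed by $\eta\subset I\setminus\zeta$. For $\tau\subset\zeta$, the scheme $E\cap D'_{\tau\cup\eta}$ is a $\P^{n-|\tau|-1}$-bundle over $Z\cap D_\eta$. Hence the summands for $\eta$ are complexes of free modules over $\CN(Z\cap D_\eta)$. Filtering them by the degree in this ring, we are reduced to the map
\[
\bigwedge(\xi_i\mid i\in\zeta)\to B\otimes\bigwedge(\xi_E),\qquad\xi_i\mapsto\xi_i+\xi_E,
\]
where
\[
B:=\bigoplus_{\tau\subset\zeta}\Q[h]/(h^{n-|\tau|})\,\xi_\tau.
\]
The source has zero differential, and $\dd\xi_i=h$, $\dd\xi_E=-h$ in the target.

The complex $B$ is the part with $p\leq n-1$ of the Koszul complex $\Q[h]\otimes\bigwedge(\xi_i\mid i\in\zeta)$. The cohomology of the Koszul complex is the exterior algebra on the $\xi_i-\xi_{i_0}$ ($i\neq i_0$). Since $|\zeta|\leq n$, this is also the cohomology of $B$. The target is obtained from $B$ by adjoining the closed generator $\xi_{i_0}+\xi_E$. Hence its cohomology is the exterior algebra on the $\xi_i+\xi_E$, as required.
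\end{proof}

\subsection{Good blow-ups}

We fix an ample line bundle $\mathcal{L}$ on $\Y$, and use the same letter for its pull-backs to blow-ups. A class is called \emph{divisorial} if it is the restriction of a polynomial in $c_1(\mathcal{L})$ and the $x_i$. Every model obtained from $\Y$ by blow-ups along admissible centers has an ample line bundle of the form
\begin{equation}\label{eq:ample}
\mathcal{H}=\mathcal{L}^{\otimes b}\Big(\sum_ib_iD_i\Big)\qquad(b\geq1).
\end{equation}

\begin{prop}\label{prop:good}
There is a finite sequence $\Y'\to\Y$ of blow-ups along admissible centers such that every class in $\CN(D'_\eta)$ is divisorial, for every $\eta\neq\emptyset$.
\end{prop}

For an admissible $W$, let $Q(W)$ be the quotient of the vector space $\CN(W)$ by the divisorial classes and the classes of cycles supported on $\bigcup_{i\notin\zeta(W)}D_i$. An admissible subvariety is \emph{good} if $Q(W)=0$ for each of its strata $W$. A \emph{good blow-up} is a blow-up along a good center.

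\begin{lem}\label{lem:strata}
Let $V$ be an admissible subvariety or the whole model. Let $\pi$ be a good blow-up with center $Z\subsetneq V$, and $W'$ a stratum of the strict transform of $V$. Then either $Q(W')=0$, or $W'$ is the strict transform of a stratum $W$ of $V$ and $\pi^*$ induces a surjection $Q(W)\to Q(W')$.
\end{lem}

\begin{proof}
Near each point of $Z$, there is a regular system of parameters in which $Z$, $V$, and the $D_i$ are coordinate subspaces. Hence the strict transform of an admissible $V$ is admissible, and there are two kinds of strata.

If $W'$ lies in the exceptional divisor $E$, it is a projective bundle over a stratum $T$ of $Z$, with hyperplane class $-x_E$. Since $Q(T)=0$, the projective bundle formula gives $Q(W')=0$.

Otherwise $W'$ is the blow-up of a stratum $W$ along $W\cap Z$. Then $\CN(W')$ is spanned by $\pi^*\CN(W)$ and classes supported on $E$, and $\pi^*$ preserves both kinds of classes by which we divide.
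\end{proof}

\begin{lem}\label{lem:make good}
For an admissible $V$, there is a finite sequence of good blow-ups, with centers properly contained in the successive strict transforms of $V$, after which the strict transform of $V$ is good.
\end{lem}

\begin{proof}
We use induction on $\dim V$. Points are good. By Lemma \ref{lem:strata} and the induction hypothesis, we can remove the proper strata with $Q\neq0$ one after another. Hence it suffices to achieve $Q(V')=0$ for the strict transform $V'$.

The space $\CN(V)$ is spanned by the Chern characters of finitely many vector bundles. By Lemma \ref{lem:strata} again, it suffices to make the pull-back of $\mathrm{ch}(F)$ divisorial for one vector bundle $F$ on $V$. We use a second induction, on the rank of $F$.

Let $F\neq0$. After twisting by a power of (\ref{eq:ample}), we may assume that the global sections of $F$ generate its $1$-jets. A general section $s$ is then transversal to the zero section on every stratum of $V$, in any characteristic. Thus the connected components of its zero scheme $Z$ are admissible, of dimension $<\dim V$. For each component in turn, we first make it good by the induction hypothesis, and then blow up its strict transform.

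When we blow up a smooth center contained in $Z$, the ideal of $Z$ pulls back to the product of the ideals of its strict transform and of the exceptional divisor. So at the end, the ideal of $Z$ pulls back to the ideal of a divisor $D$ supported on exceptional components. Therefore $s$ gives a line subbundle $\mathcal{O}_{V'}(D)$ of the pull-back of $F$. Its first Chern class is divisorial, and the quotient bundle has smaller rank.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
By Lemmas \ref{lem:strata} and \ref{lem:make good}, we may assume that $Q(W)=0$ for all strata $W$ of $\Y$. We then blow up the strata of dimension $0$, the strict transforms of those of dimension $1$, and so on, up to dimension $d-1$. These are good blow-ups, so $Q$ remains $0$ on all strata. The dual complex is replaced by its barycentric subdivision, which is a simplicial complex. Hence every non-empty $D_\eta$ is now connected.

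Since $Q(D_\eta)=0$, the space $\CN(D_\eta)$ is spanned by divisorial classes and the images of $\CN(D_{\eta\cup i})$ ($i\notin\eta$). By induction on dimension, a class $f\in\CN(D_{\eta\cup i})$ is divisorial, and then so is its image $x_if$.
\end{proof}

\section{Limit mixed Hodge structures}\label{sec:limit}

\subsection{The embedding}

We keep the notation of Section \ref{sec:models}.

\begin{thm}\label{thm:numerical}
For every model $\Y$ of $Y$, there is a closed immersion $\varphi$ of $Y$ into a projective space such that $X:=\Trop(\varphi(Y))$ has a normal simplicial structure and
\[
IH_{\Trop}^{p,q}(X;\Q)\cong H_{\Num}^{p,q}(\Y).
\]
\end{thm}

By Propositions \ref{prop:invariance} and \ref{prop:good}, we may assume that all classes on all $D_\eta$ are divisorial. We put $D_0:=0$, and choose $\mathcal{H}$ as in (\ref{eq:ample}) so that $\mathcal{H}(-D_\alpha)$ is very ample over $\mathcal{O}$ for every $\alpha\in\{0\}\sqcup I$.

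For each $\alpha$, we choose sections $s_j$ ($j\in J_\alpha$) of $\mathcal{H}(-D_\alpha)$ whose reductions are general. We take $|J_\alpha|\geq d+1$, and we take $J_0$ so large that its sections span $H^0(\Y,\mathcal{H})$. We put $J:=\bigsqcup_\alpha J_\alpha$, and let $D_j$ be the zero divisor of $s_j$. By Bertini's theorem, applied successively on the special fiber, $\sum_{a\in I\sqcup J}D_a$ has simple normal crossings. As a section of $\mathcal{H}$, the section $s_j$ ($j\in J_\alpha$) has divisor $D_j+D_\alpha$. We define
\[
\varphi:=(s_j)_{j\in J}\colon Y\hookrightarrow\P^{|J|-1}.
\]

Here $N=\Z^J/\Z(1,\dots,1)$. For $i\in I$, we put $v_i:=(\sum_{j\in J_i}e_j,\,m_i)$. An element $\chi\in M\oplus\Z$ defines a Laurent monomial in the $s_j$ and $\varpi$, and its divisor on $\Y$ is
\begin{equation}\label{eq:divisor}
\sum_{a\in I\sqcup J}\chi(v_a)D_a.
\end{equation}
Let $\Delta$ be the complex of subsets $\delta\subset I\sqcup J$ with $D_\delta\neq\emptyset$.

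\begin{lem}\label{lem:structure}
These data form a normal simplicial structure on $X$.
\end{lem}

\begin{proof}
By properness, every face of $\Delta$ lies in a cell. Since the $D_j$ are ample, a set $\delta$ meeting $I$ is a cell if and only if $D_{\delta\cap I}\neq\emptyset$ and $|\delta|\leq d+1$. Hence all maximal faces have $d+1$ elements. If $e(\delta)\geq2$, any $j\in J\setminus\delta$ is joined to every other vertex of the link of $\delta$, so the link is connected.

Let $y\in\R_{\geq0}^{I\sqcup J}$ be supported on a face, and put $y_0:=0$. The $N_\R$-component of $\sum_ay_av_a$ has homogeneous coordinates $y_j+y_\alpha$ ($j\in J_\alpha$). A face contains at most $d$ elements of $J$, so the minimum of these coordinates over $J_\alpha$ is $y_\alpha$. Thus $y$ is determined by $\sum_ay_av_a$. This proves the linear independence and the disjointness in Definition \ref{def:simplicial}.

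For a point of $Y^{\mathrm{an}}$ outside the $D_j$, let $y_a$ be the valuation of a local equation of $D_a$ at its center. Then $y$ is supported on a cell, and $\sum_im_iy_i=1$. By (\ref{eq:divisor}), the tropicalization of the point is the $N_\R$-component of $\sum_ay_av_a$. Every such $y$ comes from a monomial valuation. Hence $X\cap N_\R=\bigcup_\delta P_\delta$, and $X$ is its closure.
\end{proof}

For strictly semistable pairs, the next lemma is a case of the Sturmfels-Tevelev formula in \cite{GRW}.

\begin{lem}\label{lem:weights}
For a maximal cell $\delta$, we have $\omega_\delta=\#D_\delta$.
\end{lem}

\begin{proof}
Choose a point of $P_\delta$ whose coordinates $y_a$ ($a\in\delta$) are linearly independent over $\Q$. A point $\nu\in Y^{\mathrm{an}}$ over it is centered at a point of $D_\delta$, where local equations of the $D_a$ form a regular system of parameters. Distinct monomials in these parameters have distinct valuations. Hence there is exactly one such $\nu$ for each point of $D_\delta$, with residue field $\Bbbk$ and value group $\bigoplus_a\Z y_a$.

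Choose $\chi_1,\dots,\chi_d\in M$ restricting to a basis of the dual of $N\cap\Tan P_\delta$, and let $\psi$ be the corresponding map to $\G_m^d$. Tropical weights are sums of local degrees (\cite[Section 2]{CLD}, \cite[Section 7]{Gub}):
\[
w_{P_\delta}=\sum_\nu[\mathscr{H}(\nu):\mathscr{H}(\psi(\nu))],
\]
where $\mathscr{H}$ denotes the completed residue field. By the generalized stability theorem (\cite{Kuh}), the monomial valuation $\psi(\nu)$ is defectless. Thus each degree is the index of the value groups, which is the absolute value of
\[
\det(\chi(v_a))_{\chi\in\{\hgt,\chi_1,\dots,\chi_d\},\,a\in\delta}.
\]
Up to sign, $\hgt\,\lrcorner\bigwedge_{a\in\delta}v_a$ is this determinant times $1_{P_\delta}$. The assertion follows from (\ref{eq:omega}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:numerical}]
Let $\eta\subset I$ be a cell, and send $x_a$ to the class of $D_a$ in $\CN(D_\eta)$. By Lemma \ref{lem:weights} and (\ref{eq:divisor}), the intersection number on $D_\eta$ satisfies the conditions characterizing $\deg_\eta$. Since $D_j$ represents $c_1(\mathcal{H})$ for $j\in J_0$, the image of $\Q[x]\to\CN(D_\eta)$ contains all divisorial classes. So this map is surjective. The intersection pairing on its target is non-degenerate, and hence $A_\eta\cong\CN(D_\eta)$.

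These isomorphisms commute with restriction and Gysin maps, so $\St(A)\cong\St(\Y)$. We conclude by Lemma \ref{lem:structure} and Theorem \ref{thm:comparison}.
\end{proof}

\subsection{Hodge numbers}

\begin{cor}\label{cor:hodge}
Let $(Y_t)_t$ be as in Theorem \ref{thm:intro hodge}, and let $\varphi$ be given by Theorem \ref{thm:numerical} for its strictly semistable model $\Y$. Then the conclusions of Theorem \ref{thm:intro hodge} hold.
\end{cor}

\begin{proof}
Consider the weight complex of $B_\eta^r=H^{2r}(D_\eta;\Q)$ for the original model $\Y$. Up to signs and Tate twists, it is the even weight part of the $E_1$-complex of Steenbrink's spectral sequence. This spectral sequence degenerates at $E_2$ (\cite{Ste}, \cite[Chapter 11]{PS}), so the cohomology of the complex in bidegree $(p,q)$ is $\Gr_{2p}^W\Hlim^{p+q}$. Taking Hodge classes is exact on polarizable Hodge structures. Hence
\[
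H^{p,q}(\St(\Hdg))\cong\Hdg(\Gr_{2p}^W\Hlim^{p+q}),
\]
where $\Hdg_\eta^r:=\Hdg(H^{2r}(D_\eta;\Q))$. Let $\Alg_\eta^r$ be the subspace of algebraic classes. We have morphisms
\begin{equation}\label{eq:zigzag}
\St(\Y)\twoheadleftarrow\St(\Alg)\hookrightarrow\St(\Hdg).
\end{equation}

In case (3), both are isomorphisms, since the intersection pairing on Hodge classes is non-degenerate.

In case (2), note that the terms of bidegree $(p,q)$ involve only codimensions $r\leq\min\{p,q\}$, by (\ref{eq:bidegree}). For $r\leq1$, both maps in (\ref{eq:zigzag}) are isomorphisms. This settles $p\leq1$. If $q\leq1$, they are isomorphisms in bidegrees $(p,q-1)$ and $(p,q)$. They are injective in bidegree $(p,q+1)$, because homological and numerical equivalence agree in codimension $2$ (\cite{Lie}). So they induce isomorphisms on $H^{p,q}$. The case $\max\{p,q\}\geq d-1$ follows by Poincar\'{e} duality for $IH_{\Trop}$ (\cite[Theorem 1.2]{Mik}) and for $\Hlim^*$.

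If $d\leq3$, every bidegree falls under case (2). Finally, if $\Hlim^*$ is Hodge-Tate, then $\Gr_{2p}^W\Hlim^{p+q}$ consists of Hodge classes, and its dimension is $\dim\Gr_F^p\Hlim^{p+q}=h^{p,q}(Y_t)$.
\end{proof}

\begin{rem}
Multiplication by $u$ is an endomorphism of bidegree $(-1,1)$ of every weight complex, and it commutes with the maps in Proposition \ref{prop:invariance} and (\ref{eq:zigzag}). On Steenbrink's complex, it gives the logarithm of the monodromy up to a constant. Hence, in cases (1) and (3), the tropical variety with its simplicial structure also determines the monodromy operator on the right-hand side of (\ref{eq:main}).
\end{rem}

\begin{cor}\label{cor:etale}
In Theorem \ref{thm:numerical}, assume that the special fiber of $\Y$ is reduced, and that $H^*_{\mathrm{et}}(D_\eta;\Q_\ell)$ is spanned by algebraic classes for all $\eta\neq\emptyset$, where $\ell$ is invertible in $\Bbbk$. Then, ignoring Tate twists, we have
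\[
IH_{\Trop}^{p,q}(X;\Q)\otimes\Q_\ell\cong\Gr_{2p}^WH_{\mathrm{et}}^{p+q}(\overline{Y};\Q_\ell),
\]
where $\overline{Y}$ is the geometric generic fiber.
\end{cor}

\begin{proof}
By Poincar\'{e} duality, the assumption gives $\CN(D_\eta)\otimes\Q_\ell\cong H^*_{\mathrm{et}}(D_\eta;\Q_\ell)$. Thus $\St(\Y)\otimes\Q_\ell$ is the $E_1$-complex of the weight spectral sequence of Rapoport-Zink (\cite{RZ}), which degenerates at $E_2$ (\cite{Nak}).
\end{proof}

\subsection{Given embeddings}\label{subsec:given}

\begin{proof}[Proof of Theorem \ref{thm:intro given}]
After replacing $t$ by a root, $\Trop(Y)$ has a unimodular subdivision coming from a projective toric degeneration (\cite[Proposition 48]{IKMZ}; see also \cite[Proposition 1.3]{Mik26}). It gives a simplicial structure with all $m_i=1$. Dilation and subdivision do not change $IH_{\Trop}$ (\cite[Proposition 6.15]{Mik}).

Let $\Y$ be the closure of $Y$ in the toric degeneration. Since the initial degenerations are smooth, $\Y$ is strictly semistable, and the toric divisors cut out a simple normal crossing divisor $\sum_aD_a$. Moreover, the initial degeneration along $\relint P_\delta$ is the product of a torus and the affine open stratum $D_\delta^\circ\subset D_\delta$ (\cite[Section 3]{HK}).

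Hence $D_\delta$ is connected for every cell. For a maximal cell, it is one point, and $\omega_\delta=1$. If $e(\delta)\geq2$, the complement of the affine open subset $D_\delta^\circ$ in $D_\delta$ is connected, so the simplicial structure is normal.

Since $W_kH^k(D_\delta^\circ;\Q)=0$ for $k\geq1$, every class of positive degree on $D_\delta$ is a sum of Gysin images from the $D_{\delta\cup a}$. By induction on dimension, $\Q[x]\to H^*(D_\delta;\Q)$ is surjective. As in the proof of Theorem \ref{thm:numerical}, Poincar\'{e} duality gives $A_\delta\cong H^*(D_\delta;\Q)$. Therefore $\St(A)$ is the whole $E_1$-complex of Steenbrink's spectral sequence, and all its terms are of type $(p,p)$. The assertions follow from Theorem \ref{thm:comparison}.
\end{proof}

\end{document}
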